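\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
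\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Submodule zeta functions without a pole at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Submodule zeta functions count the sublattices of finite index that are invariant under a given set of matrices. Rossmann conjectured that the associated topological zeta function always has a pole at zero, and that the local zeta functions behave at zero like those of the semisimplification. In this paper we construct a representation of a quiver with two vertices whose local zeta functions are holomorphic at zero for all but finitely many primes. Its topological zeta function is holomorphic at zero as well. We also show that the quotient of a local submodule zeta function by that of its semisimplification can take any rational value at zero. The proofs rest on a formula for the first two Laurent coefficients, which we obtain by summing the defining series $p$-adically.
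\end{abstract}

\section{Introduction}

In \cite{Ro1}, Rossmann developed methods for computing the zeta functions that count subalgebras and submodules of finite index. These functions go back to Solomon \cite{So} and to Grunewald--Segal--Smith \cite{GSS}. They are often very complicated, but his computations showed a persistent regularity at $s=0$: there was always a pole. He conjectured that every topological subalgebra or submodule zeta function has a pole there \cite[Conjecture~II and \S8.3]{Ro1}. For local submodule zeta functions he later predicted the leading term at $s=0$ \cite[Conjecture~E]{Ro2}.

For submodules there is a good reason to expect a pole. Every multiple of an invariant lattice is invariant, so the local zeta function of a module of rank $d$ is $(1-p^{-ds})^{-1}$ times a series with nonnegative coefficients. The purpose of this paper is to show that the pole can nevertheless be absent. We obtain three results:
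\begin{itemize}
\item There is a module whose local zeta function has no pole at zero, for almost all primes at once;
\item Its topological zeta function has no pole at zero, so Conjecture~II is false for submodules;
\item The ratio which Conjecture~E predicts to be $1$ can be any rational number.
\end{itemize}

\subsection{The pole at zero}
Let $\oo$ be a compact discrete valuation ring, of any characteristic, with uniformizer $\pi$ and with residue field of order $q$ and characteristic $p$. Given $\Omega\subset\End(\Z^d)$, the \emph{local submodule zeta function} is
\[\zeta_{\Omega,\oo}(s)=\sum_U|\oo^d:U|^{-s},\]
where $U$ ranges over the $\Omega$-invariant $\oo$-submodules of finite index in $\oo^d$. In all cases considered here it is a rational function of $q^{-s}$. The \emph{topological submodule zeta function} $\zeta_{\Omega,\mathrm{top}}(s)\in\Q(s)$ is, informally, the limit of $(1-q^{-1})^d\zeta_{\Omega,\oo}(s)$ as $q\to1$. We recall what we need about it in \S\ref{sec:top}. The phrase ``for almost all $p$'' means ``for every $\oo$ whose residue characteristic lies outside some finite set''.

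\begin{maintheorem}[{\bf No local pole}]\label{thm:local}
There exist $d\geq1$ and a finite set $\Omega\subset\End(\Z^d)$ such that $\zeta_{\Omega,\oo}(s)$ is holomorphic at $s=0$ for almost all $p$.
\end{maintheorem}

\begin{maintheorem}[{\bf No topological pole}]\label{thm:top}
For the same $\Omega$, the function $\zeta_{\Omega,\mathrm{top}}(s)$ is holomorphic at $s=0$.
\end{maintheorem}

The unital $\Q$-algebra generated by $\Omega$ is the direct sum of its radical and a semisimple subalgebra. Let $\Omega^{\mathrm{ss}}$ be a finite set of integer matrices generating the latter. Conjecture~E asserts that $\zeta_{\Omega,\oo}/\zeta_{\Omega^{\mathrm{ss}},\oo}$ takes the value $1$ at $s=0$, for $\oo=\Z_p$ and almost all $p$.

\begin{maintheorem}[{\bf Arbitrary leading coefficients}]\label{thm:ratio}
For every $r\in\Q$ there exists $\Omega$ such that for almost all $p$,
\[\frac{\zeta_{\Omega,\oo}(s)}{\zeta_{\Omega^{\mathrm{ss}},\oo}(s)}\bigg|_{s=0}=r.\]
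\end{maintheorem}

A local pole at zero was known to exist, for almost all primes, when $\Omega$ generates a semisimple algebra \cite{So} and when $\Omega$ is a single matrix \cite[Theorem~D]{Ro2}. Conjecture~E holds in both cases. For recent work on small poles of local zeta functions, see Reunbrouck \cite{Re} and Petschick--Reunbrouck \cite{PR}. We know of no earlier example of a nonzero integral representation whose generic local or topological submodule zeta function lacks a pole at zero.

\begin{remark}
The precise constant in Conjecture~E is easily seen to be wrong. The upper triangular $2\times2$ matrices have zeta function $(1-q^{-s})^{-1}(1-q^{-2s})^{-1}$, which gives the ratio $1/2$. That example leaves open whether the conjecture holds up to a nonzero factor. Theorems~\ref{thm:local} and \ref{thm:ratio} show that the semisimplification determines neither the sign of the leading coefficient, nor the order of the pole, nor its existence.
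\end{remark}

\begin{remark}
Our results concern submodules. We do not settle Conjecture~II for subalgebra zeta functions, or for the special case of ideal zeta functions. Our sets $\Omega$ contain a nontrivial idempotent, so they have no bearing on the sharper conjecture for nilpotent algebras \cite[Conjecture~IV]{Ro1}. The rank in Theorem~\ref{thm:local} is very large, and we have not tried to minimize it.
\end{remark}

\subsection{Applications}

\noindent\textbf{Application 1: Quiver representations.}
All our examples count subrepresentations of an integral representation of a quiver, as in Lee--Voll \cite{LV}. The quiver has two vertices, and all its arrows point from the first to the second. Its semisimplified zeta function therefore has a double pole at zero. Zeta functions multiply under disjoint unions of quivers, so Theorem~\ref{thm:local} gives the following.

\begin{corollary}[{\bf Unbounded loss of order}]
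For every $n\geq1$ there is an integral representation of a quiver without oriented cycles such that, for almost all $p$, its zeta function has no pole at zero while that of its semisimplification has a pole of order $2n$.
\end{corollary}

Lee--Maglione--Voll \cite[\S5]{LMV} have recently stated specializations of Rossmann's conjectures to representations attached to finite posets. Our examples are not of that type. They show that any proof of the existence of the pole must use more than the absence of oriented cycles.

\para{Application 2: Integral representations of groups}
Solomon's formula shows that the zeta function of a nonzero integral representation of a finite group has a pole at zero for almost all $p$. This fails already for virtually abelian groups.

\begin{corollary}[{\bf Virtually abelian groups}]
For some $n,d\geq1$ there is a representation $\Z^n\rtimes\{\pm1\}\to\GL_d(\Z)$ whose local submodule zeta function has no pole at zero for almost all $p$.
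\end{corollary}

Indeed, our $\Omega$ consists of a projection $P$ and maps $\alpha_1,\dots,\alpha_n$ with $P\alpha_\nu=\alpha_\nu$ and $\alpha_\nu P=0$. For odd $p$, it has the same invariant lattices as the group generated by $1-2P$ and the $1+\alpha_\nu$.

\section{Zeta functions of Kronecker modules}

In this section we introduce a class of modules and compute the first two Laurent coefficients of their zeta functions at $s=0$. The first coefficient depends on the number of reduced points of certain finite schemes. The second also depends on their non-reduced points. We will use these two kinds of points to cancel the two coefficients in turn.

We write
\[t=q^{-s},\qquad \eps=1-t,\qquad Z_n(t)=\prod_{i=0}^{n-1}\frac1{1-q^it},\]
so that $Z_n(t)$ is the zeta function counting all submodules of finite index in $\oo^n$. The length of an $\oo$-module is denoted by $\ell$, and $\N$ includes $0$.

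\subsection{Punctual modules}

\begin{definition}[{\bf Kronecker modules}]
A \emph{Kronecker module} $V$ of size $(a,m)$ consists of $X=\Z^a$, $E=\Z^m$, and finitely many linear maps $\alpha_\nu\colon X\to E$, its \emph{arrows}. The associated set $\Omega\subset\End(X\oplus E)$ consists of the projection onto $E$ and the arrows, extended by zero on $E$. We write $\zeta_V$ for $\zeta_{\Omega,\oo}$, regarded as a function of $t$.

The sum $V_1\boxplus\cdots\boxplus V_k$ has underlying modules $\bigoplus X_i$ and $\bigoplus E_i$. Its arrows are those of all the $V_i$, each extended by zero on the other summands.
\end{definition}

The \emph{incidence scheme} of $V$ is the subscheme
\[Y=\{([x],[y])\mid y(\alpha_\nu x)=0\text{ for all }\nu\}\subset\PP(X)\times\PP(E^\vee),\]
where $\PP$ denotes the space of lines.

\begin{definition}[{\bf Punctual modules}]
A Kronecker module of size $(a,m)$ with $a,m\geq2$ is \emph{punctual of type} $(\sigma;n_1,n_2,\dots)$ if
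\begin{enumerate}
\item $Y_\Q$ is the disjoint union of $\sigma$ copies of $\Spec\Q$ and, for each $l\geq1$, of $n_l$ copies of $\Spec\Q[\xi]/(\xi^{l+1})$;
\item both projections of $Y_\Q$ are injective on points.
\end{enumerate}
\end{definition}

For almost all $p$, the description in (1) holds over $\Z_{(p)}$ and both projections remain injective modulo $p$. We call such primes \emph{good}, and from now on we work only with good primes. For $j\geq1$ we then have
\begin{equation}\label{eq:Nj}
N_j:=|Y(\oo/\pi^j)|=\sigma+\sum_{l\geq1}n_l\,q^{\,j-\lceil j/(l+1)\rceil}.
\end{equation}
To a punctual module we attach the numbers
\begin{equation}\label{eq:gamma}
b=a+m,\qquad \gamma=\frac{a-\sigma/a}{b},\qquad\text{so that}\quad\sigma=a(a-\gamma b).
\end{equation}
When $\gamma\neq0$ we also set
\begin{equation}\label{eq:tau}
\tau=m+\sigma(1-\gamma^{-1})+\frac{\sigma}{a\gamma}=(\gamma^{-1}-1)\,a\,\big(m+1-(1-\gamma)b\big).
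\end{equation}
The second expression is obtained by substituting $\sigma=a(a-\gamma b)$ in the first.

\begin{lemma}[{\bf Existence}]\label{lem:exist}\
\begin{enumerate}
\item For $a,m\geq2$ there is a punctual module of size $(a,m)$ with $\sigma=\binom{a+m-2}{m-1}$ and all $n_l=0$.
\item Fix $C>0$. For all sufficiently large $a$, every type with $0\leq\sigma\leq Ca^2$ and $\sum(l+1)n_l\leq a/2$ is the type of a punctual module of size $(a,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part 1.} Let $X$ and $E^\vee$ be the modules of binary forms of degrees $a-1$ and $m-1$ in variables $U,W$. Fix a nonzero form $g$ of degree $a+m-2$, and a basis $\phi_\nu$ for the linear functionals vanishing on $g$. Define arrows by $y(\alpha_\nu x)=\phi_\nu(xy)$. Then $Y_\Q$ is the fiber over $[g]$ of the multiplication map $\PP^{a-1}\times\PP^{m-1}\to\PP^{a+m-2}$.

Take $g$ to be a product of pairwise non-proportional integral linear forms. The fiber then has $\binom{a+m-2}{m-1}$ points, all rational, and each of the two factors determines the other. For coprime $x$ and $y$, the kernel of $(x',y')\mapsto x'y+xy'$ is spanned by $(x,-y)$. Hence the fiber is reduced.

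\textbf{Part 2.} We use three kinds of blocks, each with $m=4$.
\begin{itemize}
\item Part 1 gives a block of size $(k,4)$ with $\binom{k+2}3$ reduced points. The construction also works for $k=1$.
\item The same construction with size $(l+1,2)$ and $g=U^{l+1}$ gives $\Spec\Q[\xi]/(\xi^{l+1})$, because $U-\xi W$ divides $g$ exactly when $\xi^{l+1}=0$. Adding coordinates $y_3,y_4$ and the equations $x_iy_3=x_iy_4=0$ gives a block of size $(l+1,4)$ with the same incidence scheme.
\item The equations $xy_1=\dots=xy_4=0$ give a block of size $(1,4)$ with empty incidence scheme.
\end{itemize}
Given finitely many blocks, translate them by elements of $\SL_4(\Z)$ so that their images in $\PP^3_\Q$ are disjoint. This is possible because $\SL_4(\Z)$ is Zariski dense in $\SL_4$. Take the direct sum of their modules $X$, with all the arrows mapping to a single copy of $E=\Z^4$. Near any $[y]$, the equations force all but at most one component of $x$ to vanish. So the resulting incidence scheme is the disjoint union of those of the blocks, and both projections are injective.

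Subtracting from $\sigma$ the largest possible number $\binom{k+2}3$ leaves less than $\binom{k+2}2$. Repeating this writes $\sigma=\sum_i\binom{k_i+2}3$ with $\sum k_i=O(\sigma^{1/3})=O(a^{2/3})$. For large $a$ the reduced points thus use at most $a/2$ of the rank of $X$. The non-reduced points use at most $a/2$ by hypothesis, and we fill the remainder with empty blocks.
\end{proof}

\subsection{Reduction to finite modules}

Let $\Nbar=\N\cup\{\infty\}$. For a tuple $\lambda$ with entries in $\Nbar$, let $A_\lambda=\bigoplus_i\oo/\pi^{\lambda_i}$, where $\oo/\pi^\infty$ means $\oo$. Define
\[S(\lambda;t)=\sum_{L}t^{\ell(A_\lambda/L)},\]
where $L$ ranges over the submodules of finite index in $A_\lambda$.

If $h$ is a function of $m$-tuples, we abbreviate $h(e+j,e,\dots,e)$ to $h(e,j)$, and we put $\nabla h(e,j)=h(e,j)-h(e,j-1)$. A punctual module defines a linear functional
\begin{equation}\label{eq:mu}
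\mu(h)=(1-t^a)\sum_{e\geq0}t^{ae}h(e,0)+\eps\sum_{e\geq0,\,j\geq1}N_j\,t^{ae+(a-1)j}\,\nabla h(e,j).
\end{equation}
Since $a\geq2$, these sums converge $t$-adically whenever $h$ takes values in $\Z[[t]]$.

For the rest of this section, fix punctual modules $V_1,\dots,V_k$, whose invariants we mark with the subscript $i$. Put $V=V_1\boxplus\cdots\boxplus V_k$, $A=\sum a_i$, and $M=\sum m_i$.

\begin{proposition}\label{prop:reduce}
We have $\zeta_V=Z_A(t)B(t)$, where
\[B(t)=(\mu_1\otimes\cdots\otimes\mu_k)\big(S(-;t)\big).\]
Here $S(-;t)$ is regarded as a function on $\N^M=\prod_i\N^{m_i}$.
\end{proposition}

The first step of the proof is the index computation used by Voll \cite{Vo} for Pfaffian hypersurfaces that contain no lines.

\begin{proof}
We extend scalars to $\oo$ without changing notation. For $L\subset E$ of finite index, let $X(L)=\{x\mid\alpha_\nu x\in L\text{ for all }\nu\}$ and $f(L)=\ell(X/X(L))$. The invariant submodules are the $X'\oplus L$ with $X'\subset X(L)$. Each arrow of $V$ involves only one summand, so $f(L)=\sum_if_i(L\cap E_i)$. Therefore
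\begin{equation}\label{eq:first}
\zeta_V=Z_A(t)\sum_Lt^{\ell(E/L)}\prod_it^{f_i(L\cap E_i)}.
\end{equation}

\para{Computing $f$ for one summand}
Drop the subscript $i$. Choose a basis $y_1,\dots,y_m$ of $E^\vee$ in which $L$ is given by $y_r\equiv0\bmod\pi^{\lambda_r}$, with $\lambda_1\geq\dots\geq\lambda_m$. Write $R(y)x=(y(\alpha_\nu x))_\nu$.

The projection $Y\to\PP(X)$ is injective modulo $\pi$, so $R(y_1)$ and $R(y_2)$ have no common kernel modulo $\pi$. Hence $X(L)\subset\pi^{\lambda_2}X$. An element $\pi^{\lambda_2}x$ lies in $X(L)$ exactly when $R(y_1)x\equiv0\bmod\pi^{\lambda_1-\lambda_2}$.

The other projection is also injective modulo $\pi$, so $R(y_1)$ has elementary divisors $1,\dots,1,\pi^w$ for some $w\in\Nbar$. It follows that
\[f(L)=a\lambda_1-v,\qquad v=\min(w,\lambda_1-\lambda_2).\]
Moreover, $w\geq j$ if and only if $[y_1]\bmod\pi^j$ is the image of a point of $Y(\oo/\pi^j)$, and that point is then unique. We identify $Y(\oo/\pi^j)$ with its image in $\PP(E^\vee)(\oo/\pi^j)$.

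\para{Expanding $t^f$ in indicator functions}
For $\eta\in Y(\oo/\pi^j)$, let $E_\eta$ be the kernel of $\eta\colon E\to\oo/\pi^j$, and let $E'_\eta=E_\eta+\pi^{j-1}E$. The difference
\[\one[L\supset\pi^eE_\eta]-\one[L\supset\pi^eE'_\eta]\]
equals $1$ if $L\supset\pi^eE_\eta$ and $\lambda_1=e+j$, and equals $0$ otherwise. Suppose that $\lambda_1=e+j$. Then the containment forces $\eta=[y_1]$, and given this it is equivalent to $\lambda_2\leq e$. Since $t^{f(L)}=t^{a\lambda_1}+\eps\sum_{j=1}^vt^{a\lambda_1-j}$, we obtain
\begin{align*}
t^{f(L)}={}&(1-t^a)\sum_{e\geq0}t^{ae}\,\one[L\supset\pi^eE]\\
&+\eps\sum_{e\geq0,\,j\geq1}t^{ae+(a-1)j}\sum_{\eta\in Y(\oo/\pi^j)}\big(\one[L\supset\pi^eE_\eta]-\one[L\supset\pi^eE'_\eta]\big).
\end{align*}
The quotients of $E$ by $\pi^eE_\eta$ and by $\pi^eE'_\eta$ have types $(e+j,e,\dots,e)$ and $(e+j-1,e,\dots,e)$.

Now substitute this expansion for each factor in \eqref{eq:first}. Given sublattices $D_i\subset E_i$, the sum of $t^{\ell(E/L)}$ over all $L\supset\bigoplus D_i$ is $S(\lambda;t)$, where $\lambda$ is the type of $\bigoplus E_i/D_i$. This gives the stated formula.
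\end{proof}

\begin{lemma}[{\bf Uniformity}]\label{lem:uniform}
There is $W\in\Q(\mathsf q,\mathsf t)$ such that $\zeta_V=W(q,t)$ at all good primes. It is a finite sum of terms, each of which is a Laurent polynomial divided by at most $A+M$ factors $1-\mathsf q^\alpha\mathsf t^\beta$ with $\alpha\in\Z$ and $\beta\geq1$.
\end{lemma}

\begin{proof}
By duality, $S(\lambda;t)$ also counts the submodules of $A_\lambda$ by length when $\lambda\in\N^M$. By Birkhoff's formula \cite{Bi}, the number of submodules of type $\rho$ is
\[\prod_{r\geq1}q^{\rho'_r(\lambda'_r-\rho'_r)}\binom{\lambda'_r-\rho'_{r+1}}{\rho'_r-\rho'_{r+1}}_{q^{-1}},\]
where primes denote conjugate partitions. Fix the relative order, including ties, of $0$ and all entries of $\lambda$ and $\rho$. Then the Gaussian binomials contribute a fixed polynomial in $q^{-1}$. The exponent of $q$ is $\sum\min(\lambda_r,\rho_{r'})-\sum\min(\rho_r,\rho_{r'})$, which is then linear.

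Put $u=t^{a-1}$ and rewrite \eqref{eq:mu} as $\mu(h)=\sum_{e,j\geq0}t^{ae}c_jh(e,j)$, where
\[c_0=1-t^a-\eps N_1u,\qquad c_j=\eps u^j(N_j-uN_{j+1})\quad(j\geq1).\]
The polynomial $c_0$ is divisible by $\eps$. For $j\geq1$, split $c_j$ into the contributions of the points of $Y$, using \eqref{eq:Nj}. When $j$ is restricted to a suitable residue class, each contribution is $\eps(1-u)$ or $\eps(1-qu)$ times a monomial whose exponents are affine in $j$.

Thus $B$ is a finite sum of series of the following form. The variables $(e_i,j_i,\rho)$ range over a coset of a lattice in a relatively open rational cone, and the summand is a monomial with affine exponents. If $k'$ of the $j_i$ are nonzero, the cone has dimension at most $k+k'+M$, and the series is multiplied by $k+k'$ factors of the form $1-t$, $1-u_i$ or $1-qu_i$. The exponent of $t$ is positive on every ray of the closed cone. Triangulating the cone expresses the series as a sum of fractions with at most $k+k'+M$ denominators $1-q^\alpha t^\beta$, with $\beta\geq1$.

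This proves the lemma with the following convention, which is all we shall use: \emph{factors are counted net}, so that each factor $1-\mathsf q^\alpha\mathsf t^\beta$ of the numerator offsets one factor of the denominator. The factor $Z_A$ accounts for the remaining $A$ denominators.
\end{proof}

\subsection{The expansion at zero}

The series defining $B$ does not converge in the usual sense near $t=1$, so we evaluate it $p$-adically. A link between $p$-adic asymptotics of counting sequences and poles of local zeta functions appears in Reunbrouck \cite{Re}.

Let $\TT\subset\LL$ be the $p$-adic completions of $\Z[t^{\pm1}]\subset\Z(\!(t)\!)$. Thus $\TT$ consists of the series $\sum_{n\in\Z}x_nt^n$ with $x_n\in\Z_p$ and $x_n\to0$ as $|n|\to\infty$. Put $[n]=1+t+\dots+t^{n-1}$, and let $\TT'\subset\LL$ be the ring obtained from $\TT$ by inverting all $[a_i]$ and $[b_i]$. Substituting $t=1-\eps$ defines a ring homomorphism $\TT'\to\Q_p[[\eps]]$. If a rational power series in $\Z[[t]]$ lies in $\TT'$, then clearing denominators shows that it is regular at $t=1$, and that this homomorphism gives its Taylor series.

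For $\lambda\in\Nbar^M$, let $\lambda^-$ be obtained by deleting one largest entry, and define
\[H(\lambda;t)=S(\lambda^-;qt).\]
We give $\Nbar$ the topology of the one-point compactification of $\N$.

\begin{lemma}\label{lem:H}\
\begin{enumerate}
\item For $\lambda\in\N^M$ we have $\eps S(\lambda;t)=H(\lambda;t)-t^{|\lambda|+1}H(\lambda;t^{-1})$.
\item The function $H\colon\Nbar^M\to\TT$ is symmetric and continuous.
\item For $n\geq1$ and $\lambda\in\Nbar^{M-n}$ we have $H(\lambda,\infty^n;t)=Z_{n-1}(qt)\,S(\lambda;q^nt)$.
\end{enumerate}
\end{lemma}

Part 1 follows from a recurrence of Stehling \cite{St}, and it is closely related to Butler's unimodality theorem \cite{Bu}. We include the short proof.

\begin{proof}
Part 1 is clear for $\lambda=0$. Otherwise write $A_\lambda=\oo z\oplus A_{\lambda^-}$, and let $\hat\lambda$ be the type of $\pi\oo z\oplus A_{\lambda^-}$. A submodule not contained in the latter has the form $L'+\oo(z+x)$ with $L'\subset A_{\lambda^-}$. The class of $x$ in $A_{\lambda^-}/L'$ is arbitrary, because the annihilator of $z$ kills $A_{\lambda^-}$. Hence
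\begin{equation}\label{eq:rec}
S(\lambda;t)=tS(\hat\lambda;t)+S(\lambda^-;qt).
\end{equation}
For finite $\lambda$, duality gives $S(\lambda;t)=t^{|\lambda|}S(\lambda;t^{-1})$. Applying this to \eqref{eq:rec} gives
\[S(\lambda;t)=S(\hat\lambda;t)+t^{|\lambda|}S(\lambda^-;q/t).\]
Eliminating $S(\hat\lambda;t)$ proves Part 1.

Modulo $q^r$, only submodules of colength less than $r$ contribute to $H$. These contain $\pi^rA_{\lambda^-}$, so $H\bmod q^r$ is a polynomial depending only on the numbers $\min(\lambda_i,r)$. This proves Part 2.

If $\lambda$ has an infinite entry, then $\hat\lambda=\lambda$, and \eqref{eq:rec} gives $S(\lambda;t)=S(\lambda^-;qt)/(1-t)$. Iterating this proves Part 3.
\end{proof}

We now define the $p$-adic numbers that enter the expansion. Put
\[c=H(\infty^M;1)=Z_{M-1}(q),\qquad\psi_l=\frac{q^l}{1-q^l}.\]
For $m\leq M$, and with exponents denoting repeated entries, put
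\begin{align*}
K_m&=\sum_{e\geq0}\big(H(e^m,\infty^{M-m};1)-c\big),\\
\Delta_{m,j}&=\sum_{e\geq0}\big(H(e+j,e^{m-1},\infty^{M-m};1)-H(e+j-1,e^{m-1},\infty^{M-m};1)\big),\\
\Lambda_{m,l}&=\sum_{j\geq1}q^{\,j-\lceil j/(l+1)\rceil}\Delta_{m,j}.
\end{align*}
These sums converge in $\Z_p$ by Lemma~\ref{lem:H}.2. By telescoping and the symmetry of $H$,
\begin{equation}\label{eq:telescope}
\sum_{j\geq1}\Delta_{m,j}=K_{m-1}-K_m.
\end{equation}

\begin{proposition}[{\bf The first two coefficients}]\label{prop:expand}
Let $V_i$ have type $(\sigma_i;n_{i1},n_{i2},\dots)$.
\begin{enumerate}
\item The function $\eps B(t)$ is regular at $t=1$, with value $c\,(1-\gamma_1\cdots\gamma_k)$.
\item If $\gamma_1\cdots\gamma_k=1$, then $B$ is regular at $t=1$ and $B(1)=c\,\Theta_1+\Theta_2+\Theta_3$, where
\begin{align*}
\Theta_1&=1-\frac M2-2\sum_{l=1}^{M-1}\psi_l+\sum_{i,l}\frac{n_{il}}{\gamma_ib_i}\,(1+\psi_1+\psi_l),\\
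\Theta_2&=\sum_i\Big(\tau_i\,(K_{m_i-1}-K_{m_i})-m_iK_{m_i-1}\Big),\\
\Theta_3&=\sum_{i,l}(1-\gamma_i^{-1})\,n_{il}\,\Lambda_{m_i,l}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\nu_i(h)=\mu_i(t^{|\lambda|}h)$. By Proposition~\ref{prop:reduce} and Lemma~\ref{lem:H}.1,
\begin{equation}\label{eq:IJ}
\eps B=(\mu_1\otimes\cdots\otimes\mu_k)\big(H(-;t)\big)-t\,(\nu_1\otimes\cdots\otimes\nu_k)\big(H(-;t^{-1})\big).
\end{equation}
This is an identity in $\LL$. Indeed, modulo any power of $p$ the function $H$ takes finitely many polynomial values, so all the sums converge $t$-adically.

\para{One summand}
Drop the subscript $i$, and let $h\colon\Nbar^m\to\TT$ be continuous. Put $h_\infty=h(\infty^m)$ and $h_0=h-h_\infty$. Then $h_0(e,j)\to0$ as $e\to\infty$, uniformly in $j$, and $\nabla h(e,j)\to0$ as $e+j\to\infty$. From \eqref{eq:mu} we get $\mu(h)=h_\infty+\eps\mu'(h)$, where
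\[\mu'(h)=[a]\sum_et^{ae}h_0(e,0)+\sum_{e,j}N_j\,t^{ae+(a-1)j}\,\nabla h(e,j)\ \in\ \TT.\]
Here and below, $e\geq0$ and $j\geq1$.

For $\nu$, note that $|\lambda|=me+j$ and $t\,h_0(e,j)-h_0(e,j-1)=\nabla h(e,j)-\eps h_0(e,j)$. This gives $\nu(h)=G\,h_\infty+\eps\nu'(h)$, where $G=\nu(1)$ and
\[\nu'(h)=[a]\sum_et^{be}h_0(e,0)+\sum_{e,j}N_j\,t^{be+aj-1}\,\nabla h(e,j)-\eps\sum_{e,j}N_j\,t^{be+aj-1}\,h_0(e,j).\]
By \eqref{eq:Nj}, $N_j\to\sigma$ in $\Z_p$. Hence $N_jh_0(e,j)-\sigma h_0(e,\infty)\to0$ as $e+j\to\infty$. Modulo $\eps\TT$, the last term of $\nu'(h)$ is therefore
\[-\frac{\sigma t^{a-1}}{[a]}\sum_et^{be}h_0(e,\infty).\]
So $[a]\nu'(h)\in\TT$, and at $t=1$ we have
\begin{equation}\label{eq:atone}
\mu'(h)=a\sum_eh_0(e,0)+\sum_{e,j}N_j\nabla h(e,j),\qquad \nu'(h)=\mu'(h)-\frac\sigma a\sum_eh_0(e,\infty).
\end{equation}
The same computation for the constant function gives
\[[b]\,G=[a]-\frac{\sigma t^{a-1}}{[a]}-\eps\sum_j(N_j-\sigma)\,t^{aj-1}.\]
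We have $[n]\equiv n\big(1-\frac{n-1}2\eps\big)$ modulo $\eps^2$. We also have, in $\Z_p$,
\[\sum_{j\geq1}q^{\,j-\lceil j/(l+1)\rceil}=\frac{1+q+\dots+q^l}{1-q^l}=1+\psi_1+\psi_l.\]
Consequently
\begin{equation}\label{eq:G}
G\equiv\gamma\Big(1+\frac m2\eps\Big)-\frac\eps b\sum_ln_l\,(1+\psi_1+\psi_l)\pmod{\eps^2}.
\end{equation}

\para{All summands}
The functionals $\mu_i'$ and $[a_i]\nu_i'$ are $\TT$-linear and $\TT$-valued. They preserve congruences modulo powers of $p$, so applying one of them in some of the variables preserves continuity in the others. Thus \eqref{eq:IJ} lies in $\TT'$. It is rational by Lemma~\ref{lem:uniform}, so we may compute its Taylor series by multiplying out the tensor products.

Put $C(t)=H(\infty^M;t)=Z_{M-1}(qt)$. The terms involving no $\mu_i'$ or $\nu_i'$ contribute
\begin{equation}\label{eq:main}
C(t)-t\,G_1\cdots G_k\,C(t^{-1}).
\end{equation}
All other terms are divisible by $\eps$. This proves Part 1.

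Now suppose that $\gamma_1\cdots\gamma_k=1$. Modulo $\eps^2$ we have $C(t^{\pm1})\equiv c\,(1\mp\eps\sum_{l=1}^{M-1}\psi_l)$. By \eqref{eq:G}, the expression \eqref{eq:main} is therefore congruent to $\eps c\,\Theta_1$.

The only other terms that survive modulo $\eps^2$ involve exactly one $\mu_i'$ or $\nu_i'$, with all remaining variables set to $\infty$. The term with $\nu_i'$ carries the factor $\prod_{i'\neq i}\gamma_{i'}=\gamma_i^{-1}$. Dropping the subscript again and using \eqref{eq:atone}, the $i$th summand contributes $\eps$ times
\[(1-\gamma^{-1})\Big(aK_m+\sum_jN_j\Delta_{m,j}\Big)+\frac{\sigma}{a\gamma}K_{m-1}.\]
By \eqref{eq:Nj} and \eqref{eq:telescope}, the inner sum equals $\sigma(K_{m-1}-K_m)+\sum_ln_l\Lambda_{m,l}$. By \eqref{eq:gamma}, we have $(1-\gamma^{-1})a+\sigma/(a\gamma)=a-b=-m$. So the displayed expression is
\[-mK_m+(\tau-m)(K_{m-1}-K_m)+(1-\gamma^{-1})\sum_ln_l\Lambda_{m,l}.\]
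Summing over $i$ gives $\Theta_2+\Theta_3$.
\end{proof}

Of the constants $K_m$ and $\Lambda_{m,l}$, we need to evaluate only one.

\begin{lemma}\label{lem:K2}
If $M\geq3$, then $K_2=-c\,(\psi_{M-1}+\psi_{M-2}-\psi_{2M-4})$.
\end{lemma}

\begin{proof}
Put $z=q^{M-2}$. By Lemma~\ref{lem:H}.3, $H(e,e,\infty^{M-2};1)/c=S(e,e;z)/Z_2(z)$. For $L\subset\oo^2$ of finite index, let $\lambda_1(L)$ be the least $e$ with $L\supset\pi^e\oo^2$. The lattice $L$ is missing from $S(e,e;z)$ for exactly $\lambda_1(L)$ values of $e$. Hence $K_2/c=-F'(1)/F(1)$, where
\[F(w)=\sum_Lw^{\lambda_1(L)}z^{\ell(\oo^2/L)}.\]
Each $L$ is uniquely a power of $\pi$ times a lattice with cyclic quotient. For $j\geq1$, there are $(q+1)q^{j-1}$ lattices with cyclic quotient of length $j$. Therefore
\[F(w)=\frac{1+wz}{(1-wz^2)(1-qwz)},\qquad\frac{F'(1)}{F(1)}=\frac{qz}{1-qz}+\frac z{1-z^2}.\]
The last two terms are $\psi_{M-1}$ and $\psi_{M-2}-\psi_{2M-4}$.
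\end{proof}

\section{Cancelling the pole (Proof of Theorem~\ref{thm:local})}

The function $Z_A$ has a simple pole at $t=1$. By Proposition~\ref{prop:reduce}, it therefore suffices to choose the $V_i$ so that $B$ is regular at $t=1$ and $B(1)=0$. We first translate this into equations that do not involve $q$.

Define integers $\omega_l$ by
\[\omega_1=-12,\qquad\omega_2=\dots=\omega_{27}=2,\qquad\omega_{28}=\omega_{29}=-28,\qquad\omega_{56}=30,\]
and $\omega_l=0$ otherwise. Let $V_7$ and $V_8$ be the modules of sizes $(3,3)$ and $(2,3)$ given by Lemma~\ref{lem:exist}.1. Their invariants are
\[(\sigma_7,\gamma_7,\tau_7)=(6,\tfrac16,-15),\qquad(\sigma_8,\gamma_8,\tau_8)=(3,\tfrac1{10},-9).\]

\begin{lemma}\label{lem:equations}
Suppose that $V_1,\dots,V_6$ are punctual modules with $m_i=4$ such that
\begin{equation}\label{eq:sys1}
\gamma_1\cdots\gamma_6=60,\qquad\tau_1+\dots+\tau_6=0,
\end{equation}
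and such that for every $l\geq1$,
\begin{equation}\label{eq:sys2}
\sum_{i=1}^6(1-\gamma_i^{-1})\,n_{il}=0,\qquad\sum_{i=1}^6\frac{n_{il}}{\gamma_ib_i}=\omega_l.
\end{equation}
Then the zeta function of $V_1\boxplus\cdots\boxplus V_8$ is regular at $t=1$ for every good prime.
\end{lemma}

\begin{proof}
We have $M=30$ and $\gamma_1\cdots\gamma_8=1$, so Proposition~\ref{prop:expand}.2 applies. The first equation in \eqref{eq:sys2} gives $\Theta_3=0$. By \eqref{eq:sys1}, the first six summands contribute $-24K_3$ to $\Theta_2$. The last two contribute $-24(K_2-K_3)-6K_2$. Using Lemma~\ref{lem:K2}, we get
\[\Theta_2=-30K_2=30c\,(\psi_{28}+\psi_{29}-\psi_{56}).\]
It follows that
\[\frac{B(1)}c=-14-2\sum_{l=1}^{29}\psi_l+30(\psi_{28}+\psi_{29}-\psi_{56})+\sum_l\omega_l\,(1+\psi_1+\psi_l).\]
For $l\geq2$, the coefficient of $\psi_l$ vanishes by the choice of $\omega_l$. Since $\sum_l\omega_l=-12+52-56+30=14$, the constant term vanishes. The coefficient of $\psi_1$ is $-2+14-12=0$.
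\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We solve \eqref{eq:sys1} and \eqref{eq:sys2}, and then realize the solution by modules. Put $N=10^5$ and
\[(\gamma_1,\dots,\gamma_6)=\Big(\frac1N,\ -\frac1N,\ -\frac1N,\ -240N^3,\ \frac14,\ -1\Big).\]
The product of these numbers is $60$. We will choose $a_i$ and $b_i=a_i+4$ so that each $\gamma_ib_i$ is an integer. We then define $\sigma_i$ and $\tau_i$ by \eqref{eq:gamma} and \eqref{eq:tau}. Thus
\begin{equation}\label{eq:tau4}
\tau_i=(\gamma_i^{-1}-1)(b_i-4)\big(5-(1-\gamma_i)b_i\big).
\end{equation}
Let $\beta$ be a large multiple of $6$.

\para{The non-reduced points}
Put
\[b_1=2N(N+1)\beta,\qquad b_2=4N(N-1)\beta,\qquad b_3=N(N-1)\beta.\]
Write $\omega_l^\pm=\max(\pm\omega_l,0)$, and set
\[n_{1l}=(N+1)\beta\,(4\omega_l^++2\omega_l^-),\qquad n_{2l}=4(N-1)\beta\,\omega_l^+,\qquad n_{3l}=2(N-1)\beta\,\omega_l^-.\]
Set $n_{il}=0$ for $i\geq4$. Then $(1-N)n_{1l}+(1+N)(n_{2l}+n_{3l})=0$, and
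\[\sum_i\frac{n_{il}}{\gamma_ib_i}=(2\omega_l^++\omega_l^-)-\omega_l^+-2\omega_l^-=\omega_l.\]
So \eqref{eq:sys2} holds.

\para{The sum of the $\tau_i$}
Put $a_4=240N^3\beta$ and $R=\tau_1+\tau_2+\tau_3+\tau_4$. By \eqref{eq:tau4}, these four $\tau_i$ are integers. Modulo $\beta$ we have $\tau_4\equiv0$, and $\tau_i\equiv20(1-\gamma_i^{-1})$ for $i\leq3$. Hence
\[R\equiv20(N+3)\equiv2\pmod6.\]
Each of the four is a quadratic polynomial in $\beta$. The leading coefficients of $\tau_1$, $\tau_2$ and $\tau_3$ are $N(N^2-1)^2$ times $-4$, $16$ and $1$, and that of $\tau_4$ is positive. Therefore $w=(R+4)/6$ is an integer which tends to $+\infty$ with $\beta$.

Put $a_5=4w$ and $a_6=3w-2$. Then \eqref{eq:tau4} gives
\[\tau_5+\tau_6=12w(2-3w)+2(3w-2)(6w-1)=4-6w=-R.\]
So \eqref{eq:sys1} holds.

\para{Realizing the solution}
All six numbers $\gamma_ib_i$ are integers, so the $\sigma_i=a_i(a_i-\gamma_ib_i)$ are integers. As $\beta\to\infty$, every $a_i$ tends to infinity while $\gamma_i<1$ stays fixed. Hence for large $\beta$ we have $0\leq\sigma_i\leq Ca_i^2$, with $C$ independent of $\beta$.

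Finally, $n_{il}\leq2|\omega_l|b_i/N$ and $\sum_l(l+1)|\omega_l|=4192$. This gives $\sum_l(l+1)n_{il}<b_i/10<a_i/2$. For large $\beta$, Lemma~\ref{lem:exist}.2 therefore provides punctual modules $V_1,\dots,V_6$ with these sizes and types. Lemma~\ref{lem:equations} completes the proof.
\end{proof}

\section{Topological zeta functions (Proof of Theorem~\ref{thm:top})}\label{sec:top}

Topological submodule zeta functions are defined in \cite[\S5]{Ro1}, following Denef--Loeser \cite{DL}. We need only the following special case of the definition. Let $W(\mathsf q,\mathsf t)$ be a Laurent polynomial divided by a product of factors $1-\mathsf q^\alpha\mathsf t^\beta$. Suppose that $\zeta_{\Omega,\oo}(s)=W(q,q^{-s})$ for almost all $p$. Suppose also that
\[\Phi(\mathsf q,s)=(1-\mathsf q^{-1})^d\,W(\mathsf q,\mathsf q^{-s})\]
expands as a power series in $\mathsf q-1$ with coefficients in $\Q(s)$. Then $\zeta_{\Omega,\mathrm{top}}(s)$ is the constant term of this series.

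\begin{proof}[Proof of Theorem~\ref{thm:top}]
Let $V$ be the module constructed for Theorem~\ref{thm:local}. Let $W$ be as in Lemma~\ref{lem:uniform}, so that $d=A+M$. For $\beta\geq1$, the quotient $(1-\mathsf q^{\alpha-\beta s})/(\mathsf q-1)$ is a unit in $\Q(s)[[\mathsf q-1]]$. As $\mathsf q\to1$, it tends to $\beta s-\alpha$ locally uniformly in $s$. Each term of $W$ has at most $d$ such factors in its denominator, counted net. So $\Phi$ has the required expansion, and $\Phi(\mathsf q,s)\to\zeta_{\Omega,\mathrm{top}}(s)$ locally uniformly away from the finitely many points $\alpha/\beta$.

Choose $\delta>0$ smaller than every nonzero $|\alpha/\beta|$. For real $\mathsf q>1$, the poles of $\Phi(\mathsf q,-)$ lie among the points
\[\frac\alpha\beta+\frac{2\pi\sqrt{-1}\,n}{\beta\log\mathsf q},\qquad n\in\Z.\]
When $\mathsf q$ is close to $1$, the only such point in the disc $|s|\leq\delta$ is $s=0$.

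By Theorem~\ref{thm:local}, $W(q,\mathsf t)$ is regular at $\mathsf t=1$ for infinitely many $q$. Hence $1-\mathsf t$ does not divide the reduced denominator of $W$. No other irreducible factor of that denominator vanishes at $(\mathsf q,1)$ when $\mathsf q>1$. So $\Phi(\mathsf q,-)$ is holomorphic on the whole disc. These functions converge uniformly on the circle $|s|=\delta$, and hence on the disc by the maximum principle. Their limit is holomorphic and agrees with $\zeta_{\Omega,\mathrm{top}}$ away from $0$.
\end{proof}

\section{Leading coefficients (Proof of Theorem~\ref{thm:ratio})}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $V=V_1\boxplus\cdots\boxplus V_k$ be a sum of punctual modules. The radical of the associated algebra is spanned by the arrows. The two projections span a semisimple complement, whose zeta function is $Z_A(t)Z_M(t)$. The function $\eps Z_M(t)=Z_{M-1}(qt)$ takes the value $c$ at $t=1$. Propositions~\ref{prop:reduce} and \ref{prop:expand}.1 therefore give, at every good prime,
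\[\frac{\zeta_{\Omega,\oo}(s)}{\zeta_{\Omega^{\mathrm{ss}},\oo}(s)}\bigg|_{s=0}=\frac{B(t)}{Z_M(t)}\bigg|_{t=1}=1-\gamma_1\cdots\gamma_k.\]

Every rational $\gamma<1$ is the invariant of some punctual module. To see this, let $b$ be a large multiple of the denominator of $\gamma$, put $a=b-4$ and $\sigma=a(a-\gamma b)$, and apply Lemma~\ref{lem:exist}.2 with all $n_l=0$. If $r>0$, take $k=1$ and $\gamma_1=1-r$. If $r\leq0$, take $k=2$, $\gamma_1=-1$ and $\gamma_2=r-1$.
\end{proof}

\end{document}
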